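\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

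\title{A short proof of the optimal homogenization rate\\ in a balanced random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for non-divergence form difference operators with uniformly elliptic i.i.d.\ coefficients on $\Z^d$, $d\ge2$. Guo and Tran proved that the homogenization error in a ball of radius $R$ is $O(R^{-1})$ for $d\ge3$ and $O(R^{-1}(\log R)^{2+\eps})$ for $d=2$. We give a short proof of their theorem, with better stochastic integrability. The only homogenization result we use is Lawler's qualitative ergodic theorem. No preliminary rate of convergence, heat kernel bound or large scale $C^{1,1}$ theory is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the rate of homogenization for the generator of a random walk in a balanced i.i.d.\ environment. Our aim is a short proof, from classical tools, of the optimal rate that Guo and Tran \cite{GT} obtained for the Dirichlet problem. The rate is stated in Theorem~\ref{thm:main}. It follows from bounds on the corrector of a periodized environment, which are stated in Theorem~\ref{thm:corrector}.

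\subsection{Settings}

We mostly keep the notation of \cite{GT}. An \emph{environment} $\omega$ assigns a positive definite diagonal $d\times d$ matrix $\omega(x)$ to each $x\in\Z^d$. Its law is $\PP$, the expectation is $\E$, and the shifts are $\theta_x\omega=\omega(x+\cdot)$. For a unit vector $e\in\Z^d$ and $1\le i\le d$, put
\[
\nabla_eu(x)=u(x+e)-u(x),\qquad \nabla_i^2u(x)=u(x+e_i)+u(x-e_i)-2u(x),
\]
and let $|\nabla u|=\max_e|\nabla_eu|$, $|\nabla^2u|=\max_i|\nabla_i^2u|$. We work with the operator
\[
Lu(x)=L_\omega u(x)=\frac12\sum_{i=1}^da_i(x)\nabla_i^2u(x),\qquad
a(x)=\diag[a_1(x),\dots,a_d(x)]=\frac{\omega(x)}{\tr\omega(x)}.
\]
The Markov chain $(X_n)$ with transition operator $I+L$ is the \emph{balanced random walk} in $\omega$, and $P_\omega$ is its law when $X_0=0$. Note that $L$ annihilates affine functions and that $L|x|^2=1$.

Let $\B_r$ be the open Euclidean ball of radius $r$ about $0$, and let $B_r=\B_r\cap\Z^d$. The set $\partial B_r$ consists of the sites outside $B_r$ with a neighbor in $B_r$, and $\bar B_r=B_r\cup\partial B_r$. For a measurable function $\zeta$ of $\omega(0)$, the Dirichlet problem is
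\begin{equation}\label{eq:dirichlet}
\begin{cases}
\frac12\sum_i\omega_{ii}(x)\nabla_i^2u(x)=R^{-2}f(x/R)\,\zeta(\theta_x\omega)&x\in B_R,\\
u(x)=g(x/|x|)&x\in\partial B_R.
\end{cases}
\end{equation}
With $\psi=\zeta/\tr\omega(0)$ and $\psi(x)=\psi(\theta_x\omega)$, the equation reads $Lu=R^{-2}f(\cdot/R)\psi$. The effective problem is
\begin{equation}\label{eq:effective}
\begin{cases}
\frac12\tr(\bar aD^2\bar u)=f\bar\psi&\text{in }\B_1,\\
\bar u=g&\text{on }\partial\B_1,
\end{cases}
\end{equation}
where the constants $\bar a$ and $\bar\psi$ are defined in \eqref{eq:bars} below.

\subsection{Main assumptions}

We assume throughout that $d\ge2$ and that the following conditions hold.
\begin{enumerate}
\item[(A1)] The matrices $\omega(x)$, $x\in\Z^d$, are i.i.d.\ under $\PP$.
\item[(A2)] For some $\kappa\in(0,\frac1{2d}]$, we have $a_i(x)\ge2\kappa$ for all $i$ and $x$.
\item[(A3)] $\psi$ is a bounded measurable function of $\omega(0)$.
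\end{enumerate}
Unless we indicate otherwise, constants $C$ depend only on $d$, $\kappa$ and the exponent $\eps$ when one is present. In particular they do not depend on $\PP$ or on the order $p$ of a moment. We write $A\lesssim B$ for $A\le CB$. The norm of $L^p(\PP)$ is $\norm{\cdot}_p$, and $\norm{h}_{\ell^p(A)}=(\sum_{x\in A}|h(x)|^p)^{1/p}$. A number is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$. \emph{All sums over $r$ or $s$ run over dyadic numbers.}

\subsection{Earlier results in the literature}

Our proof quotes three results, apart from textbook facts (Morrey's inequality, extension of $C^k$ functions, and the regularity of solutions of constant coefficient equations). The first is due to Lawler \cite{L82}, following Papanicolaou, Varadhan \cite{PV}.

\begin{thmx}\label{thm:lawler}
Assume {\rm(A1), (A2)}. There is a probability measure $\Q$, equivalent to $\PP$, such that the sequence $(\theta_{X_n}\omega)_{n\ge0}$ is stationary and ergodic under $\Q\times P_\omega$.
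\end{thmx}

The effective coefficients are
\begin{equation}\label{eq:bars}
\bar a=E_\Q[a(0)],\qquad \bar\psi=E_\Q[\psi].
\end{equation}

The second result consists of the discrete Alexandrov--Bakelman--Pucci (ABP) and Krylov--Safonov estimates. See Kuo, Trudinger \cite{KT}, and also Lawler \cite{L82,L91}.

\begin{thmx}\label{thm:KT}
There is $\gamma=\gamma(d,\kappa)>0$ such that the following holds for every environment satisfying {\rm(A2)}, every $r\ge1$ and every $u:\bar B_r\to\R$.
\begin{enumerate}[(a)]
\item If $u=0$ on $\partial B_r$, then $\max_{B_r}|u|\lesssim r\norm{Lu}_{\ell^d(B_r)}$.
\item If $Lu=0$ in $B_r$, then $\osc_{B_\varrho}u\lesssim(\varrho/r)^\gamma\osc_{\bar B_r}u$ for $1\le\varrho\le r$.
\end{enumerate}
\end{thmx}

The third is the $L^p$ Efron--Stein inequality of Boucheron, Bousquet, Lugosi, Massart \cite{BBLM}. Let $\omega'$ be an independent copy of $\omega$. For a function $Z$ of the environment, let $Z^y$ be its value after $\omega(y)$ has been replaced by $\omega'(y)$.

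\begin{thmx}\label{thm:ES}
Assume {\rm(A1)}. If $Z$ is bounded and depends on finitely many sites, then for $p\ge2$,
\[
\norm{Z-\E Z}_p\lesssim\sqrt p\,\Big\lVert\Big(\sum_y(Z^y-Z)^2\Big)^{1/2}\Big\rVert_p.
\]
\end{thmx}

We now describe the quantitative theory, none of which is quoted in our proof. An algebraic rate with a small exponent was found by Armstrong, Smart \cite{AS} in the continuum and by Guo, Peterson, Tran \cite{GPT} on the lattice. From such a rate, Armstrong, Lin \cite{AL} derived large scale $C^{1,1}$ estimates and Green function bounds. They combined these with an Efron--Stein inequality to bound approximate correctors.

The closest work is Guo, Tran \cite{GT}. Their proof of the optimal rate starts from the rate of \cite{GPT} and from the heat kernel, Green function and invariant measure bounds of \cite{GT22}. It then develops a discrete $C^{1,1}$ theory, estimates the approximate corrector, and constructs and estimates a local corrector, for which the walk is killed only outside a ball. Building on \cite{GT}, Guo, Sprekeler, Tran \cite{GST} obtained faster rates for $d\ge3$ when the data are smoother and the boundary values are prepared so as to remove the discretization error of order $R^{-1}$. Huang, Ma \cite{HM} recently proved algebraic rates for degenerate coefficients in the continuum.

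\subsection{Main results}

For $\eps\in(0,1)$ and $R\ge1$, set
\[
\mu(R)=\begin{cases}1&d\ge3,\\(\log 2R)^{2+\eps}&d=2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Assume {\rm(A1), (A2), (A3)}. Suppose that $f\in C^2(\bar\B_1)$ and that $\bar u\in C^4(\bar\B_1)$ solves \eqref{eq:effective}. Put
\[
M=\norm{\bar u}_{C^4(\bar\B_1)}+\norm{\psi-\bar\psi}_\infty\norm{f}_{C^2(\bar\B_1)}.
\]
Let $\eps\in(0,1)$ and $0<q<\frac{2d}{d+8}$. There is $C=C(d,\kappa,\eps,q)$ with the following property. For each $R\ge2$ there is a random variable $\YY>1$, not depending on $f$ or $g$, such that $\E[\exp(\YY^q)]\le C$ and the solution $u$ of \eqref{eq:dirichlet} satisfies, almost surely,
\[
\max_{x\in B_R}\big|u(x)-\bar u(\tfrac xR)\big|\le CM\YY\,\frac{\mu(R)}R.
\]
\end{theorem}

This is the theorem of \cite{GT} on the Dirichlet problem. The range there is $q<\frac d{2d+2}$, which is smaller in every dimension $d\ge2$. The other results of \cite{GT}, on the invariant measure, global correctors and ergodic averages, are neither used nor reproved here.

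\begin{remark}
In the arXiv version of \cite{GT} the bound is written with $\norm{\bar u}_{C^4}$ in place of $M$. If $\bar\psi\neq0$, then \eqref{eq:effective} gives $M\lesssim(1+\norm{\psi}_\infty/|\bar\psi|)\norm{\bar u}_{C^4}$, and we recover that form. The second term of $M$ cannot be omitted in general. Indeed, if $\bar\psi=0$, $\psi\not\equiv0$, $f\equiv1$ and $g\equiv0$, then $\bar u$ vanishes but $u$ does not.
\end{remark}

The correctors we use are periodic. For dyadic $N$, let $\Lambda_N=[-N,N)^d\cap\Z^d$, so that $B_N\subset\Lambda_N$. Let $\omega^N$ be the environment that agrees with $\omega$ on $\Lambda_N$ and is $2N$-periodic in each coordinate. Its walk is an irreducible chain on a finite torus. Hence there are a unique number $c_N$ and a unique $2N$-periodic function $\phi_N$ such that
\begin{equation}\label{eq:corrector}
L_{\omega^N}\phi_N(x)=\psi(\theta_x\omega^N)-c_N\quad\text{for }x\in\Z^d,\qquad\phi_N(0)=0.
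\end{equation}
We write $K_N=\osc_{\Z^d}\phi_N$.

\begin{theorem}\label{thm:corrector}
Assume {\rm(A1), (A2), (A3)} and $|\psi|\le1$. For $\eps\in(0,1)$, dyadic $N$ and $p\ge2d$,
\[
\norm{\nabla\phi_N(0)}_p+N^{-1}\norm{K_N}_p+N\norm{c_N-\bar\psi}_p\lesssim p^{\frac12+\frac4d+\eps}\mu(N).
\]
\end{theorem}

Two observations make the proof short. First, the Efron--Stein inequality calls only for an $\ell^2$ bound on the Green function, and the ABP estimate supplies one in \emph{every} environment. This replaces the pointwise Green function bounds. Second, qualitative homogenization already gives $C^{1,1-\eps}$ regularity, and the loss of $\eps$ can be repaired afterwards. Ignoring random factors, we prove
\[
|\nabla^2\phi_N|\lesssim\sum_{r\le N}r^{\eps-2}K_r
\qquad\text{and}\qquad
N^{-1}K_N\lesssim|\nabla\phi_N|\lesssim\mu(N)\,(1+|\nabla^2\phi_N|).
\]
The trivial bound $K_r\lesssim r^2$ then improves to $K_r\lesssim r^{3/2}$. This makes the series converge, and a second use of the same inequalities gives Theorem~\ref{thm:corrector}.

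Several of the ingredients are borrowed. Resampling one site, bounding the effect by the Hessian of the corrector, and concluding by a two-scale expansion is the scheme of \cite{AL,GT}. The use of variance inequalities goes back to Naddaf, Spencer \cite{NS}, and they were applied to periodic correctors in divergence form by Gloria, Neukamm, Otto \cite{GNO15}. Periodization and the dual form of the ABP estimate appear in \cite{L82}. Lemma~\ref{lem:start} is in the spirit of Berger, Cohen, Deuschel, Guo \cite{BCDG}. Lemma~\ref{lem:flat} is the compactness argument of Avellaneda, Lin \cite{AvL}, with the perturbed test functions of Evans \cite{Ev}. Proving $C^{1,1-\eps}$ regularity before any rate, and then using it in a dual sensitivity estimate, follows the divergence form theory of \cite{GNO20}. In non-divergence form, regularity also precedes the rate in \cite{HM}.

\section{Large scale \texorpdfstring{$C^{1,1-\eps}$}{C(1,1-)} estimates}

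The goal of this section is Proposition~\ref{prop:pointwise}, which bounds the first and second differences of an arbitrary function $u$ in terms of $Lu$.

\subsection{Some deterministic estimates}

In this subsection $\omega$ is any environment that satisfies (A2).

\begin{definition}
For $r\ge1$ and $h:B_r\to\R$, let $G_rh=\sum_{y\in B_r}G_r(\cdot,y)h(y)$ be the solution $w$ of $Lw=-h$ in $B_r$, $w=0$ on $\partial B_r$. We measure $h$ by the norm
\[
[h]_r=\max_{B_r}|G_rh|.
\]
\end{definition}

By the maximum principle, $G_r(x,y)\ge0$. Note that $G_r$ depends only on the environment in $B_r$. Set
\[
\sigma=\frac{\kappa(d-2)}{2(d-1)},
\]
so that $\sigma=0$ for $d=2$ and $\sigma>0$ for $d\ge3$.

\begin{lemma}\label{lem:basic}
For $r\ge1$, $h:B_r\to\R$ and $u:\bar B_r\to\R$,
\begin{enumerate}[(a)]
\item $[1]_r\ge r^2$ and $[h]_r\le4r^2\max_{B_r}|h|$;
\item $[Lu]_r\le\osc_{\bar B_r}u$;
\item $[h]_r\lesssim r\norm{h}_{\ell^d(B_r)}$;
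\item $[h]_r\lesssim r^{1-\sigma}\norm{h}_{\ell^2(B_r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u+G_rLu$ is $L$-harmonic in $B_r$ and equals $u$ on $\partial B_r$. It therefore lies between $\min_{\partial B_r}u$ and $\max_{\partial B_r}u$, which gives (b). The choice $u=|x|^2$ gives $r^2\le|x|^2+G_r1\le(r+1)^2$, and (a) follows. Part (c) is Theorem~\ref{thm:KT}(a).

For (d), let $\Phi=t^{b}$, where $t=t_0+|x|^2$, $t_0\ge1$ and $b=(1-\kappa)/2$. Since $\sum_ia_i=1$ and $a_i\le1-2\kappa$,
\[
\sum_ia_i\partial_{ii}\Phi=2b\,t^{b-1}\Big(1-(1+\kappa)\sum_i\frac{a_ix_i^2}t\Big)\ge2b\kappa\,t^{b-1}.
\]
Taylor's formula gives $L\Phi\ge b\kappa t^{b-1}-Ct^{b-2}$. Fix $t_0=t_0(d,\kappa)$ so large that $L\Phi\ge\frac12b\kappa t^{b-1}$. This holds in every environment, so $\mathbf 1_{\{y\}}\lesssim L[\Phi(\cdot-y)]$ for every $y$. By (b), $G_r(x,y)\lesssim r^{1-\kappa}$ for $x,y\in B_r$. On the other hand, (c) and duality give $\sum_yG_r(x,y)^{d'}\lesssim r^{d'}$, where $d'=\frac d{d-1}\le2$. Hence
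\[
\sum_yG_r(x,y)^2\lesssim r^{(1-\kappa)(2-d')+d'}=r^{2-2\sigma},
\]
and (d) follows from the Cauchy--Schwarz inequality.
\end{proof}

The same upper bounds hold on the torus.

\begin{lemma}\label{lem:torus}
Let $\omega$, $v$ and $h$ be $2N$-periodic, and suppose that $Lv=h-c$ on $\Z^d$ for a constant $c$. Then
\[
\osc_{\Z^d}v+N^2|c|\lesssim\min\big\{N^2\max|h|,\ N^{1-\sigma}\norm{h}_{\ell^2(\Lambda_N)}\big\}.
\]
\end{lemma}

\begin{proof}
Let $R=kN$ with $k\ge d$, and put $A=\osc v+[h]_R$. Since $c=h-Lv$, Lemma~\ref{lem:basic}(a),(b) give $R^2|c|\le A$. The function $w=v+G_Rh+c|x|^2$ is $L$-harmonic in $B_R$, and $\osc_{\bar B_R}w\le6A$. As $B_{dN}$ contains $\Lambda_N$, Theorem~\ref{thm:KT}(b) yields
\[
\osc v\le\osc_{B_{dN}}w+2[h]_R+(dN)^2|c|\le(Ck^{-\gamma}+d^2k^{-2})A+2[h]_R.
\]
For $k=k(d,\kappa)$ large, we obtain $\osc v+N^2|c|\lesssim[h]_R$. Now apply Lemma~\ref{lem:basic}(a),(d), noting that $\norm{h}_{\ell^2(B_R)}\lesssim\norm{h}_{\ell^2(\Lambda_N)}$ by periodicity.
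\end{proof}

\subsection{Large scale regularity}

We begin with qualitative homogenization. Independence makes the probability of a fixed relative error exponentially small.

\begin{lemma}\label{lem:start}
Let $|\psi|\le1$. For $\delta\in(0,1)$ there is $C_\delta=C(d,\kappa,\delta)$ such that, for $r\ge1$,
\[
\PP\big([\psi-\bar\psi]_r>\delta r^2\big)\le C_\delta\exp(-r^d/C_\delta).
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} With $T=I+L$, define functions on $\Z^d$ by
\[
\eta_n=\frac1n\sum_{k=0}^{n-1}T^k\psi,\qquad\chi_n=\frac1n\sum_{k=0}^{n-1}\sum_{j=0}^{k-1}T^j\psi.
\]
Then $\eta_n-\psi=L\chi_n$ and $|\chi_n|\le n/2$. Call $(n,b)\in\N\times[-1,1]$ \emph{admissible} if $\E|\eta_n(0)-b|^d<\delta^d$. For such a pair, Lemma~\ref{lem:basic}(b),(c) give
\[
[\psi-b]_r\le n+CrS^{1/d},\qquad S=\sum_{x\in B_r}|\eta_n(x)-b|^d,\qquad\E S\le\delta^d|B_r|.
\]
The sum $S$ depends on at most $C_nr^d$ sites, and resampling one of them changes it by at most $C_n$. By Theorem~\ref{thm:ES}, $\norm{S-\E S}_p\le C_n(pr^d)^{1/2}$. Markov's inequality, with $p$ a small multiple of $r^d$, now gives
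\begin{equation}\label{eq:admissible}
\PP\big([\psi-b]_r>C_0\delta r^2\big)\le C'\exp(-r^d/C'),
\end{equation}
where $C_0=C_0(d,\kappa)$ and $C'=C'(d,\kappa,\delta,n)$. Small $r$ are covered by enlarging $C'$.

By Theorem~\ref{thm:lawler}, Birkhoff's theorem and bounded convergence, $\eta_n(0)\to\bar\psi$ almost surely. So $(n,\bar\psi)$ is admissible for large $n$. This proves the lemma, except that the constant may depend on $\PP$ and $\psi$.

\medskip\noindent{\bf Step 2.} We remove this dependence. The law $\nu$ of $(a(0),\psi(0))$ ranges over the weakly compact set of probability measures on $\{a\text{ diagonal}:a\ge2\kappa I,\ \tr a=1\}\times[-1,1]$. Every such $\nu$ occurs, as one sees by taking $\omega=(2+\psi)a$. Since $\eta_n(0)$ is a polynomial in finitely many of the variables $(a(x),\psi(x))$, the set of $\nu$ for which a given pair is admissible is open. These sets cover, by Step 1. Hence every $\nu$ has an admissible pair $(n,b)$ with $n\le n_0(d,\kappa,\delta)$.

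Letting $r\to\infty$ in \eqref{eq:admissible}, for both $b$ and $\bar\psi$, and using $[1]_r\ge r^2$, we find $|b-\bar\psi|\le2C_0\delta$. Thus $[\psi-\bar\psi]_r\le[\psi-b]_r+8C_0\delta r^2$. The lemma follows from \eqref{eq:admissible} for $(n,b)$, after renaming $\delta$.
\end{proof}

From here to the end of Section~\ref{sec:corrector} we fix $\eps\in(0,\frac14]$. For $u:\bar B_r\to\R$, let
\[
\DD_r(u)=\min_{l\text{ affine}}\max_{\bar B_r}|u-l|.
\]

\begin{lemma}\label{lem:flat}
There are $\lambda\in\{2^{-k}:k\ge3\}$ and $\delta\in(0,\lambda)$, depending only on $(d,\kappa,\eps)$, with the following property. Let $\omega$ satisfy {\rm(A2)}, and let $\bar a\ge2\kappa I$ be a diagonal matrix of trace one. If $r\ge1/\delta$ and
\begin{equation}\label{eq:good}
[a_i-\bar a_i]_r\le\delta r^2\quad\text{for }i=1,\dots,d,
\end{equation}
then every $u$ with $Lu=0$ in $B_r$ satisfies $\DD_{\lambda r}(u)\le\lambda^{2-\eps}\DD_r(u)$.
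\end{lemma}

\begin{proof}
There is $C_1=C_1(d,\kappa)$ such that any solution of $\tr(\bar aD^2v)=0$ in $\B_{1/2}$ with $|v|\le1$ satisfies $|v(x)-v(0)-Dv(0)\cdot x|\le C_1|x|^2$ in $\B_{1/4}$. Fix $\lambda$ with $C_1\lambda^\eps<1$.

Suppose that no $\delta$ works, and take counterexamples $(\omega_n,\bar a^n,r_n,u_n)$ with $\delta_n\to0$. After subtracting affine functions and normalizing, we have $|u_n|\le1$ on $\bar B_{r_n}$ and $\DD_{\lambda r_n}(u_n)>\lambda^{2-\eps}$. Apply Theorem~\ref{thm:KT}(b) around each point of $B_{2r_n/3}$. By the Arzel\`a--Ascoli theorem, along a subsequence, $\bar a^n\to\bar a$ and $\max_{B_{r_n/2}}|u_n-v(\cdot/r_n)|\to0$ for some $v\in C(\bar\B_{1/2})$ with $|v|\le1$.

Let $P$ be a quadratic polynomial with $\tr(\bar aD^2P)<0$. In the environment $\omega_n$, set
\[
P_n=P(\cdot/r_n)+\frac1{2r_n^2}\sum_i(\partial_{ii}P)\,G_{r_n}(a_i-\bar a^n_i).
\]
By \eqref{eq:good}, $P_n-P(\cdot/r_n)\to0$ uniformly. Moreover, $L_{\omega_n}P_n=\frac12r_n^{-2}\tr(\bar a^nD^2P)<0$ in $B_{r_n}$ for large $n$. So $u_n-P_n$ has no local maximum in $B_{r_n}$, and hence $v-P$ has no strict local maximum in $\B_{1/2}$. The same is true with $-v$ in place of $v$. Thus $v$ is a viscosity solution, and therefore a smooth solution, of $\tr(\bar aD^2v)=0$. It follows that $\limsup_n\DD_{\lambda r_n}(u_n)\le C_1\lambda^2<\lambda^{2-\eps}$, a contradiction.
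\end{proof}

Now let $\bar a$ be as in \eqref{eq:bars}. Let $\HH=\HH(\omega)$ be the smallest dyadic number $\ge1/\delta$ such that \eqref{eq:good} holds for all dyadic $r\ge\HH$. Lemma~\ref{lem:start}, applied to each $a_i$, gives $\PP(\HH>t)\le C\exp(-t^d/C)$. Hence
\begin{equation}\label{eq:H}
\norm{\HH^2}_p\lesssim p^{2/d}\quad\text{for }p\ge1.
\end{equation}

\begin{proposition}\label{prop:pointwise}
Almost surely, for every dyadic $N$ and every $u:\bar B_N\to\R$,
\begin{align}
|\nabla^2u(0)|&\lesssim\HH^2\Big(N^{\eps-2}\osc_{\bar B_N}u+\sum_{r\le N}r^{\eps-2}[Lu]_r\Big),\label{eq:second}\\
|\nabla u(0)|&\lesssim\HH^2\Big(N^{-1}\osc_{\bar B_N}u+\sum_{r\le N}r^{-1}[Lu]_r\Big).\label{eq:first}
\end{align}
\end{proposition}

\begin{proof}
For dyadic $r\in[\HH,N]$, Lemma~\ref{lem:flat} applies to $u+G_rLu$ and gives
\[
\DD_{\lambda r}(u)\le\lambda^{2-\eps}\DD_r(u)+2[Lu]_r.
\]
Given a dyadic $s\in[\HH,N]$, use this for $r=s/\lambda,s/\lambda^2,\dots$ as long as $r\le N$. At the last scale, use $\DD_r(u)\le\osc_{\bar B_N}u$. We get
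\[
\DD_s(u)\lesssim s^{2-\eps}A_s,\qquad\text{where }A_s=N^{\eps-2}\osc_{\bar B_N}u+\sum_{s\le r\le N}r^{\eps-2}[Lu]_r.
\]
If $s<\HH$, then $\DD_s(u)\le\DD_{\HH\wedge N}(u)\lesssim\HH^2A_s$. So for all dyadic $s\le N$,
\begin{equation}\label{eq:excess}
\DD_s(u)\lesssim\HH^2s^{2-\eps}A_s.
\end{equation}
Since $|\nabla^2u(0)|\le4\DD_1(u)$, the case $s=1$ is \eqref{eq:second}.

Next, fix a unit vector $e$ and consider the slopes $t_s=(u(se)-u(0))/s$. We have $t_1=\nabla_eu(0)$ and $|t_N|\le N^{-1}\osc_{\bar B_N}u$. For $s\ge2$,
\[
|t_s-t_{s/2}|=s^{-1}\big|u(se)-2u(se/2)+u(0)\big|\le4s^{-1}\DD_s(u).
\]
Summing over $s$, and using \eqref{eq:excess} and $\sum_{s\le r}s^{1-\eps}\lesssim r^{1-\eps}$, we obtain \eqref{eq:first}.
\end{proof}

\section{Estimates of the periodic corrector}\label{sec:corrector}

In this section $|\psi|\le1$ and $N$ is dyadic. Lemma~\ref{lem:torus} gives the deterministic bound
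\begin{equation}\label{eq:trivial}
K_N\lesssim N^2.
\end{equation}
The law of $\omega^N$ is shift invariant, so by uniqueness in \eqref{eq:corrector} the fields $\nabla\phi_N$ and $\nabla^2\phi_N$ are stationary. Since $\nabla_e\phi_N$ sums to zero over $\Lambda_N$, we have $\E[\nabla_e\phi_N(0)]=0$. Morrey's inequality, applied to the piecewise multilinear interpolation of $\phi_N$, gives $K_N\lesssim N(|\Lambda_N|^{-1}\sum_{\Lambda_N}|\nabla\phi_N|^{2d})^{1/(2d)}$. By Jensen's inequality and stationarity,
\begin{equation}\label{eq:morrey}
\norm{K_N}_p\lesssim N\norm{\nabla\phi_N(0)}_p\quad\text{for }p\ge2d.
\end{equation}

\subsection{Comparison of correctors with different periods}

All the $\phi_N$ are built from the same $\omega$, and $L_\omega\phi_N=\psi-c_N$ in $B_N$. This allows us to compare them.

\begin{lemma}\label{lem:hessian}
Almost surely,
\begin{align}
|\nabla^2\phi_N(0)|&\lesssim\HH^2\sum_{s\le N}s^{\eps-2}K_s,\label{eq:hessian}\\
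|c_N-\bar\psi|&\lesssim\sum_{s\ge N}s^{-2}K_s.\label{eq:constant}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b), $[\psi-c_s]_s\le K_s$ and $[\psi-c_{2s}]_s\le K_{2s}$. Since $[1]_s\ge s^2$,
\begin{equation}\label{eq:cauchy}
|c_s-c_{2s}|\le s^{-2}(K_s+K_{2s}).
\end{equation}
Hence, for dyadic $r\le N$,
\[
[\psi-c_N]_r\le K_r+4r^2|c_r-c_N|\lesssim r^2\sum_{r\le s\le N}s^{-2}K_s.
\]
Inserting this in \eqref{eq:second} and using $\sum_{r\le s}r^\eps\lesssim s^\eps$, we get \eqref{eq:hessian}.

In the same way, $|c_s-\bar\psi|\le s^{-2}(K_s+[\psi-\bar\psi]_s)$. By Lemma~\ref{lem:start} and the Borel--Cantelli lemma, $s^{-2}[\psi-\bar\psi]_s\to0$ almost surely. So $c_s\to\bar\psi$ whenever the series in \eqref{eq:constant} converges, and \eqref{eq:constant} follows by summing \eqref{eq:cauchy}.
\end{proof}

\subsection{A sensitivity estimate of the gradient}

\begin{lemma}\label{lem:gradient}
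For $p\ge2$,
\[
\norm{\nabla\phi_N(0)}_p\lesssim p^{\frac12+\frac2d}\sum_{r\le N}r^{-\sigma}\big(1+\norm{\nabla^2\phi_N(0)}_{2p+\log r}\big).
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Resample a site $y\in\Lambda_N$, and mark the new objects with a superscript $y$. Subtracting the two equations \eqref{eq:corrector} gives
\[
L_{\omega^N}(\phi_N^y-\phi_N)=\xi_y\mathbf 1_{y+2N\Z^d}-(c_N^y-c_N),
\]
where
\[
\xi_y=\psi^y(y)-\psi(y)-\frac12\sum_i\big(a_i^y(y)-a_i(y)\big)\nabla_i^2\phi_N^y(y).
\]
Note that $|\xi_y|\lesssim1+|\nabla^2\phi_N^y(y)|$, and that $\nabla^2\phi_N^y(y)$ has the law of $\nabla^2\phi_N(0)$. Put $m_r=\max_{y\in\Lambda_r}|\xi_y|$ for dyadic $r\le N$. With $t=2p+\log r$, we have $|\Lambda_r|^{1/t}\lesssim1$, and so
\begin{equation}\label{eq:max}
\norm{m_r}_{2p}\le\Big(\sum_{y\in\Lambda_r}\E|\xi_y|^t\Big)^{1/t}\lesssim1+\norm{\nabla^2\phi_N(0)}_t.
\end{equation}

\medskip\noindent{\bf Step 2.} Fix $\omega$ and $\omega'$. Given numbers $(b_y)_{y\in\Lambda_N}$ with $\sum_yb_y^2\le1$, let
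\[
v=\sum_{y\in\Lambda_N}b_y(\phi_N^y-\phi_N).
\]
Then $L_{\omega^N}v=h-c$, where $c$ is a constant and $h$ is the periodic function with $h(y)=b_y\xi_y$ on $\Lambda_N$. Since $\norm{h}_{\ell^2(\Lambda_r)}\le m_r$, Lemma~\ref{lem:torus} and Lemma~\ref{lem:basic}(a),(d) give
\[
\osc v+N^2|c|\lesssim N^{1-\sigma}m_N,\qquad[h-c]_r\lesssim r^{1-\sigma}m_r+r^2|c|\quad(r\le N).
\]
The environments $\omega$ and $\omega^N$ agree on $B_N$, so \eqref{eq:first} yields $|\nabla v(0)|\lesssim\HH^2\sum_{r\le N}r^{-\sigma}m_r$. Let $Z=\nabla_e\phi_N(0)$. Then $\nabla_ev(0)=\sum_yb_y(Z^y-Z)$, and taking the supremum over $(b_y)$ gives
\[
\Big(\sum_{y\in\Lambda_N}(Z^y-Z)^2\Big)^{1/2}\lesssim\HH^2\sum_{r\le N}r^{-\sigma}m_r.
\]
Recall that $\E Z=0$. By Theorem~\ref{thm:ES} and H\"older's inequality,
\[
\norm{Z}_p\lesssim\sqrt p\,\norm{\HH^2}_{2p}\sum_{r\le N}r^{-\sigma}\norm{m_r}_{2p}.
\]
The lemma follows from \eqref{eq:H} and \eqref{eq:max}.
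\end{proof}

\subsection{Moment bounds for the corrector: Proof of Theorem~\ref{thm:corrector}}

\begin{proof}[Proof of Theorem~\ref{thm:corrector}]
Each estimate below holds for all $p\ge2d$ and all dyadic $N$.

\medskip\noindent{\bf Step 1.} By \eqref{eq:trivial}, \eqref{eq:hessian} and \eqref{eq:H}, we have $\norm{\nabla^2\phi_N(0)}_p\lesssim p^{2/d}N^\eps$. Since $\eps\le\frac14$ and $d\ge2$, Lemma~\ref{lem:gradient} and \eqref{eq:morrey} give
\[
\norm{K_N}_p\lesssim p^{\frac12+\frac4d}N^{1+\eps}(\log2N)^2\lesssim p^3N^{3/2}.
\]

\medskip\noindent{\bf Step 2.} Combining this with \eqref{eq:trivial}, and using $4\eps\le1$, we get
\[
s^{-2}\norm{K_s}_{2p}\lesssim\min\{1,p^3s^{-1/2}\}\le p^{12\eps}s^{-2\eps}.
\]
Return to \eqref{eq:hessian}. By H\"older's inequality and \eqref{eq:H},
\[
\norm{\nabla^2\phi_N(0)}_p\lesssim p^{\frac2d+12\eps}\sum_{s\le N}s^{-\eps}\lesssim p^{\frac2d+12\eps}.
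\]
Lemma~\ref{lem:gradient} now gives
\[
\norm{\nabla\phi_N(0)}_p\lesssim p^{\frac12+\frac4d+12\eps}\sum_{r\le N}r^{-\sigma}(1+\log r)^{\frac2d+12\eps}.
\]
The sum is bounded when $d\ge3$, because $\sigma>0$. When $d=2$ it is at most $C(\log2N)^{2+12\eps}$. Replacing $\eps$ by $\eps/12$, we obtain the stated bound on $\nabla\phi_N(0)$. The bound on $K_N$ follows from \eqref{eq:morrey}. The bound on $c_N-\bar\psi$ then follows from \eqref{eq:constant}, since $\sum_{s\ge N}\mu(s)/s\lesssim\mu(N)/N$.
\end{proof}

\section{Homogenization of the Dirichlet problem}

Fix $R\ge2$, and let $N$ be the dyadic number with $R\le N<2R$. For a function $F$ on $\R^d$, write $F_R=F(\cdot/R)$.

\subsection{The two-scale expansion}

For $|\psi|\le1$, define
\[
W_\psi=N^{-1}K_N+N|c_N-\bar\psi|+N^{-1}\norm{\nabla\phi_N}_{\ell^d(\Lambda_N)}.
\]
By Theorem~\ref{thm:corrector}, stationarity and Jensen's inequality,
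\begin{equation}\label{eq:W}
\norm{W_\psi}_p\lesssim p^{\frac12+\frac4d+\eps}\mu(R)\quad\text{for }p\ge2d.
\end{equation}

\begin{lemma}\label{lem:twoscale}
If $|\psi|\le1$ and $F\in C^2(\R^d)$, then $[F_R(\psi-\bar\psi)]_R\lesssim R\,\norm{F}_{C^2}W_\psi$.
\end{lemma}

\begin{proof}
We may assume that $\norm{F}_{C^2}=1$. In $B_R$ we have $L\phi_N=\psi-c_N$, so the product rule gives
\[
F_R(\psi-\bar\psi)=L(F_R\phi_N)+F_R(c_N-\bar\psi)-\phi_NLF_R-\frac12\sum_i\sum_{e=\pm e_i}a_i\nabla_eF_R\nabla_e\phi_N.
\]
Here $|\phi_N|\le K_N$, $|\nabla F_R|\lesssim R^{-1}$ and $|LF_R|\lesssim R^{-2}$. Apply part (b) of Lemma~\ref{lem:basic} to the first term, part (a) to the second and third, and part (c) to the last. This gives
\[
[F_R(\psi-\bar\psi)]_R\lesssim K_N+R^2|c_N-\bar\psi|+\norm{\nabla\phi_N}_{\ell^d(B_R)}\lesssim RW_\psi.\qedhere
\]
\end{proof}

\subsection{The rate of convergence: Proof of Theorem~\ref{thm:main}}

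\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\eps$ only strengthens the statement, so we may assume that $\alpha:=q(\frac12+\frac4d+\eps)<1$. Extend $\bar u$ and $f$ to $\R^d$ with comparable $C^4$ and $C^2$ norms, and set $w=u-\bar u_R$.

For $x\in\partial B_R$, the points $x/R$ and $x/|x|$ are at distance at most $1/R$. Hence $|w|\lesssim M/R$ on $\partial B_R$. In $B_R$, Taylor's formula and \eqref{eq:effective} give
\[
R^2Lw=f_R(\psi-\bar\psi)-\frac12\sum_i(\partial_{ii}\bar u)_R\,(a_i-\bar a_i)+O(MR^{-2}).
\]
Let $\psi_0=(\psi-\bar\psi)/\norm{\psi-\bar\psi}_\infty$, with $\psi_0=0$ if $\psi$ is constant, and let $\psi_i=a_i(0)$ for $1\le i\le d$. By the maximum principle, Lemma~\ref{lem:basic}(a) and Lemma~\ref{lem:twoscale},
\[
\max_{B_R}|w|\le\max_{\partial B_R}|w|+[Lw]_R\lesssim M\YY\,\frac{\mu(R)}R,\qquad\text{where }\YY=2+\frac1{\mu(R)}\sum_{i=0}^dW_{\psi_i}.
\]
By \eqref{eq:W}, $\E[\YY^{qk}]\le(Ck^\alpha)^k$ for all $k\ge1$, with $C=C(d,\kappa,\eps,q)$. Since $\alpha<1$,
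\[
\E[\exp(\YY^q)]\le1+\sum_{k\ge1}\frac{(Ck^\alpha)^k}{k!}<\infty,
\]
and this bound depends only on $(d,\kappa,\eps,q)$.
\end{proof}

\end{document}
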